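\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\chg}{\mathcal{G}}
\newcommand{\Hg}{H_{\chg}}
\newcommand{\hg}{h_{\chg}}
\newcommand{\Ig}{I_{\chg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\DIC}{\mathcal{D}_{\mathrm{IC}}}
\newcommand{\DBC}{\mathcal{D}_{\mathrm{BC}}}

\title{Secure GDoF of the $Z$-channel with Finite Precision CSIT:\\ A Short Proof by Posterior Resampling}
\author{Claude}
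\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Jafar determined the secure generalized degrees of freedom (GDoF) region of the Gaussian $Z$ interference channel when the transmitters know the channel only to finite precision. Their converse passes through a deterministic model and rests on sum-set inequalities derived from Aligned Images bounds. We give a short proof of the same theorem that works directly on the Gaussian channel and treats all four parameter regimes at once. The receiver that suffers interference draws a second pair of codewords from its posterior distribution. Secrecy forces this pair to be far from the transmitted one. Two distant pairs that explain the same output reveal the channel coefficients, and this costs the receiver rate. Apart from this construction, the converse uses only Fano's inequality, the chain rule and maximum entropy bounds.
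\end{abstract}

\section{Introduction}\label{sec:intro}

With perfect channel state information at the transmitters (CSIT), a jamming signal and a secret codeword can be aligned on a lattice. A receiver can then remove their sum without learning the secret, and decode its own message underneath. Chan and Jafar \cite{CJ} showed that on the $Z$ interference channel this GDoF gain disappears when CSIT has finite precision. Gaussian jamming, power control and time sharing are then optimal.

The difficulty lies in the converse, which must rule out every code. The proof in \cite{CJ}, which is the only one we know, imports a reduction to a deterministic model, an Aligned Images bound of the kind introduced in \cite{DJ}, and the sum-set inequalities of \cite{DJsum}. It slices the inputs into power levels, combines a sliding window of sum-set inequalities by submodularity, approximates the channel exponents by rationals, and iterates over layers of the output. The regime with a weak cross link is quoted from \cite{CGJ}. We replace all of these steps by one construction.

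As an example, let the direct links have amplitude $\rho$ and the cross link amplitude $\rho^{3/2}$. Perfect CSIT allows the GDoF pair $(1/2,1/2)$ \cite{CJ}. Let Receiver 1 guess both codewords by sampling from its posterior distribution, and suppose that its guess of the interference is off by about $\rho^{L}$ per symbol, where $0\le L\le 1$. On the scale of Receiver 2 the error is $\rho^{L-1/2}$. Since the guess must be useless for decoding User 2's message, $d_2\le (L-1/2)^+$. On the other hand, the guess and the true codewords explain the same output, so together they determine the ratio of the channel coefficients to within $\rho^{-L}$. The true codewords are independent of the channel. We will see that the output must therefore spend $L\log\rho$ bits per symbol on something other than User 1's message, so $d_1\le 1-L$. Averaging over $L$ gives $d_1+2d_2\le1$, which is the bound of \cite{CJ}. The general proof is the same calculation.

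Several ingredients come from earlier work. That two aligned codewords determine the channel is the geometric fact behind the Aligned Images bounds of Gholami Davoodi and Jafar \cite{DJ}, who use it to count codewords. The closest precedent we know for our Lemma \ref{lem:key} is due to Lutz and Stull \cite[Section 3]{LS}. They show, in terms of Kolmogorov complexity, that a second point with the same projection as a given point must carry information about the direction of projection. Conditionally independent copies are a standard tool in entropy sumset theory \cite{Tao}, and posterior replicas also appear in recent work on Gaussian regression \cite{OAI}. Measuring channel uncertainty by differential entropy follows \cite{LSW}, and bounding entropy through a heavy-tailed reference density follows the duality method of \cite{LM}. The theorems, the jamming strategy, and the idea of revealing the top levels of the interference are from \cite{CJ,CGJ}. Our contribution is to bound both rates by the distance between a codeword and its posterior copy.

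Section \ref{sec:model} gives the model and Section \ref{sec:results} states the results. Section \ref{sec:ach} proves achievability and Section \ref{sec:conv} proves the converse. Section \ref{sec:concl} concludes, and Appendix \ref{app:BC} treats cooperating transmitters.

\emph{Notation:} Bold letters denote sequences indexed by $t\in[n]=\{1,\dots,n\}$. Products, quotients and floors of sequences, and inequalities between pairs, are taken componentwise. We write $(x)^+=\max\{x,0\}$. A subscript $\chg$ on $H$, $h$ or $I$ means conditioning on $\chg$. A random sequence $\bV$ has \emph{rms at most $s$} if $\E\|\bV\|^2\le ns^2$. Logarithms are binary. Constants in $O(\cdot)$ depend only on the parameters $\alpha,\beta,\Delta,f_{\max}$ defined below, and never on $n$, $P$ or the code.

\section{System Model}\label{sec:model}

The model is that of \cite{CJ}.

\subsection{The Gaussian $Z$ Interference and Broadcast Channels}
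Fix $\alpha,\beta\ge0$ and let $\rho=\sqrt P$. Over $n$ real channel uses the receivers observe
\begin{align}
\bY_1&=\bG_{11}\,\rho^{\alpha}\bX_1+\bG_{12}\,\rho^{\beta}\bX_2+\bZ_1,\\
\bY_2&=\bG_{22}\,\rho\,\bX_2+\bZ_2,
\end{align}
where the noise samples are i.i.d.\ $\mathcal N(0,1)$ and each input $\bX_i$ has rms at most $1$. The messages $W_1,W_2$ are independent and uniform on finite sets, and Receiver $i$ wants $W_i$. In the $Z$ interference channel (ZIC), $\bX_i$ is a function of $W_i$ and private randomness $\theta_i$, and $(W_1,\theta_1)$ is independent of $(W_2,\theta_2)$. In the $Z$ broadcast channel (ZBC), both inputs may depend on all of $(W_1,W_2,\theta_1,\theta_2)$.

\subsection{Finite Precision CSIT}
The coefficients $G_{ij}(t)$ are distinct members of a collection $\chg$ of random variables known to the receivers. The four objects $\chg$, $\bZ_1$, $\bZ_2$ and $(W_1,W_2,\theta_1,\theta_2)$ are mutually independent. Every member of $\chg$ has magnitude in $(1/\Delta,\Delta)$, where $\Delta>1$. Any $k$ members have a joint density bounded by $f_{\max}^k$, also when conditioned on finitely many others. In particular,
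\begin{align}
h(\bG_{12}\mid\bG_{11})\ge-n\log f_{\max}.\label{eq:unc}
\end{align}

\subsection{Secure Rates and the Secure GDoF Region}
A pair $(R_1,R_2)$ is achievable if for every $\epsilon>0$ there is a code, of some length $n$, with $H(W_i)\ge nR_i$, error probabilities at most $\epsilon$, and
\begin{align}
\Ig(W_j;\bY_i)\le n\epsilon,\qquad i\ne j.\label{eq:sec}
\end{align}
Let $\mathcal C_P$ be the closure of the set of achievable pairs. The secure GDoF region consists of all limits, as $P\to\infty$, of $(R_1(P),R_2(P))/\log\rho$ with $(R_1(P),R_2(P))\in\mathcal C_P$. We denote it by $\DIC$ for the ZIC and by $\DBC$ for the ZBC.

\section{Results}\label{sec:results}

\subsection{Secure GDoF of the ZIC with Finite Precision CSIT}

\begin{theorem}[{\cite[Theorem 1]{CJ}}]\label{thm:main}
The region $\DIC$ is the set of $(d_1,d_2)\in\mathbb R_+^2$ that satisfy the following.
\begin{enumerate}
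\item Regime 1, $1<\beta<\alpha$: \quad $d_2\le1$ and $d_1+\beta d_2\le\alpha$.
\item Regime 2, $1<\beta$ and $\beta-1<\alpha\le\beta$: \quad $\dfrac{d_1}{\alpha}+\dfrac{d_2}{1+\alpha-\beta}\le1$.
\item Regime 3, $1<\beta$ and $\alpha\le\beta-1$: \quad $d_1\le\alpha$ and $d_2=0$.
\item Regime 4, $0\le\beta\le1$: \quad $d_1\le\alpha$, $d_2\le1$ and $d_1+d_2\le1+\alpha-\beta$.
\end{enumerate}
\end{theorem}

We make two observations before the proof.
\begin{enumerate}
\item The four regimes have a common description. Define
\begin{align}
m=\min\{\alpha,\beta\},\qquad p(\ell)=\big(\alpha-\ell,\ (1-\beta+\ell)^+\big)\quad\text{for }0\le\ell\le m.
\end{align}
Let $\mathcal D^*$ be the set of nonnegative pairs that are at most some point of the segment joining $p(0)$ and $p(m)$. The endpoints are as follows.
\begin{center}
\begin{tabular}{c|cccc}
Regime&1&2&3&4\\\hline
$p(0)$&$(\alpha,0)$&$(\alpha,0)$&$(\alpha,0)$&$(\alpha,1-\beta)$\\
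$p(m)$&$(\alpha-\beta,1)$&$(0,1+\alpha-\beta)$&$(0,0)$&$(\alpha-m,1-\beta+m)$
\end{tabular}
\end{center}
In each column they generate exactly the region listed in Theorem \ref{thm:main}. So the theorem says that $\DIC=\mathcal D^*$, and we prove it in this form.

\item The converse uses the bounded density assumption only through \eqref{eq:unc}. The theorem therefore remains true for coefficients with magnitudes in $(1/\Delta,\Delta)$ whenever $\frac1n h(\bG_{12}\mid\bG_{11})$ is bounded below.
\end{enumerate}

\subsection{Secure GDoF of the ZBC with Finite Precision CSIT}
The converse of \cite{CJ} extends to cooperating transmitters, and so does ours.

\begin{theorem}[{finite precision part of \cite[Theorem 2]{CJ}}]\label{thm:BC}
In Regimes 1, 2 and 4, $\DBC=\DIC$. In Regime 3, $\DBC=\{(d_1,0):0\le d_1\le\beta-1\}$.
\end{theorem}

The proof is in Appendix \ref{app:BC}. The perfect CSIT regions, which serve as benchmarks in \cite{CJ}, are neither used nor reproved here.

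\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}

We use the Gaussian wiretap theorem \cite{LH}, in the version that constrains the power of each codeword \cite[Theorem 14]{YSP}.\footnote{In \cite{YSP} leakage is measured in total variation. For a uniform message $W$, total variation leakage $\delta$ implies mutual information leakage at most $\delta H(W)+1$.}

\begin{lemma}[Gaussian wiretap theorem]\label{lem:wt}
Suppose a receiver and an eavesdropper observe a codeword $\bV$, with $\|\bV\|^2\le n$, in white Gaussian noise of variances $N_r<N_e$, respectively. For every $R<\frac12\log(1+1/N_r)-\frac12\log(1+1/N_e)$ and all large $n$ there are stochastic codes of rate at least $R$ whose error probability and mutual information leakage per symbol tend to $0$ as $n\to\infty$.
\end{lemma}

Fix $\ell\in[0,m]$ and $\rho\ge1$. To achieve $p(\ell)$, send
\begin{align}
\bX_1=\tfrac12\big(\bV_1+\rho^{\ell-\alpha}\bJ\big),\qquad \bX_2=\rho^{\ell-\beta}\bV_2,
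\end{align}
where $\bV_i$ encodes $W_i$, $\|\bV_i\|^2\le n$, and $\bJ$ is independent standard Gaussian jamming. Both power constraints hold because $\ell\le m$.

\emph{User 1.} Receiver 1 computes
\begin{align}
\frac{2\bY_1}{\rho^\alpha\bG_{11}}=\bV_1+\rho^{\ell-\alpha}\Big(\bJ+\frac{2\bG_{12}\bV_2+2\rho^{-\ell}\bZ_1}{\bG_{11}}\Big).
\end{align}
With probability tending to $1$ we have $\|\bJ\|,\|\bZ_1\|\le2\sqrt n$, and then the last term has norm less than $r=8\Delta^2\rho^{\ell-\alpha}\sqrt n$. As codebook, take a maximal subset of the ball of radius $\sqrt n$ with pairwise distances at least $2r$. Nearest neighbor decoding then succeeds. Balls of radius $2r$ around the codewords cover the ball of radius $\sqrt n$, so there are at least $(\sqrt n/2r)^n$ codewords. Thus $R_1\ge(\alpha-\ell)\log\rho-O(1)$. The message $W_1$ is secret because it is independent of $(\bY_2,\chg)$.

\emph{User 2.} If $1-\beta+\ell\le0$, take $\bV_2=0$ and $R_2=0$. Otherwise, Receiver 2 rescales its output and adds noise to obtain $\bV_2$ in white Gaussian noise of variance $N_r=\Delta^2\rho^{-2(1-\beta+\ell)}$. Receiver 1, even if it is given $\bV_1$ and $\bZ_1$, sees only $\bV_2+\bG_{11}\bJ/(2\bG_{12})$. For every channel realization this is a degraded version of $\bV_2$ in white Gaussian noise of variance $N_e=1/(4\Delta^4)$. For large $\rho$, Lemma \ref{lem:wt} gives $R_2\ge(1-\beta+\ell)\log\rho-O(1)$.

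These guarantees hold for every channel realization, so we may time-share between $\ell=0$ and $\ell=m$. Hence $\mathcal D^*\subseteq\DIC$.

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:conv}

\subsection{Preliminaries}

We need three standard entropy bounds.

\begin{lemma}\label{lem:maxent}
\begin{enumerate}
\item[(a)] If $\bV$ has rms at most $s$, then $h(\bV)\le n\log s+O(n)$.
\item[(b)] If $\bT$ is integer valued, $\hat\bT$ is a function of $U$, and $\bT-\hat\bT$ has rms at most $s$, then $H(\bT\mid U)\le n\log(s+1)+O(n)$.
\item[(c)] If $V$ is a real random variable with a density and $\delta>0$, then
\[h(V)\le(1+\delta)\,\E\log(1+|V|)+\log(2/\delta).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Gaussian maximum entropy bound. For (b), let $\bN$ be independent and uniform on $[0,1)^n$, and apply (a) to $H(\bT\mid U)=h(\bT+\bN\mid U)\le h(\bT-\hat\bT+\bN)$. Part (c) is $h(V)\le-\E\log q(V)$ for the density $q(v)=\frac\delta2(1+|v|)^{-1-\delta}$.
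\end{proof}

Let $\rho\ge4$, let $(R_1,R_2)$ be achievable, and fix a code for $\epsilon=1/\log\rho\le1/2$. Fano's inequality gives $\Hg(W_i\mid\bY_i)\le1+\epsilon H(W_i)$. Since $\Ig(W_i;\bY_i)=O(n\log\rho)$ by Lemma \ref{lem:maxent}(a), it follows that $H(W_i)=O(n\log\rho)$. Together with \eqref{eq:sec}, this gives
\begin{align}
\Hg(W_i\mid\bY_i)=O(n),\qquad \Ig(W_j;\bY_i)=O(n)\quad(i\neq j).\label{eq:fano}
\end{align}

\subsection{The Posterior Copy}

Write $\bA=\rho^\alpha\bX_1$, $\bB=\rho^\beta\bX_2$ and $\bX=(\bA,\bB)$, and define
\begin{align}
\bT=\lfloor\rho^{-m}\bB\rfloor,\qquad S=(W_1,\bT),\qquad U=(S,\bY_1,\chg).
\end{align}
The sequence $\bT$ is the part of the interference above level $m$. Receiver 1 essentially knows it:
\begin{align}
\Hg(\bT\mid\bY_1)=O(n).\label{eq:T}
\end{align}
This follows from Lemma \ref{lem:maxent}(b) with $s=O(1)$. If $m=\beta$, then $\bT=\lfloor\bX_2\rfloor$ and we take $\hat\bT=0$. If $m=\alpha$, we take $\hat\bT=\rho^{-\alpha}\bY_1/\bG_{12}=\rho^{-\alpha}\bB+(\bG_{11}\bX_1+\rho^{-\alpha}\bZ_1)/\bG_{12}$.

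Now draw $\bX'=(\bA',\bB')$ from the conditional distribution of $\bX$ given $U$, using fresh randomness. By construction,
\begin{enumerate}
\item[(P1)] $(\bX',U)$ has the same distribution as $(\bX,U)$;
\item[(P2)] given $U$, the copy $\bX'$ is independent of all the original random variables.
\end{enumerate}
Let $\bD=\bB-\bB'$. By (P1), $\lfloor\rho^{-m}\bB'\rfloor=\bT$ almost surely, and $\bZ_1'=\bY_1-\bG_{11}\bA'-\bG_{12}\bB'$ is standard Gaussian. Consequently,
\begin{align}
|D(t)|&\le\rho^m\quad\text{for all }t\in[n],\label{eq:range}\\
\bG_{11}(\bA-\bA')+\bG_{12}\bD&=\bZ_1'-\bZ_1.\label{eq:collide}
\end{align}
We will not need $\bZ_1'$ to be independent of $\bZ_1$ or of $\bD$.

\subsection{Useful Lemmas}

The first lemma says that a distant copy forces a large output entropy. It is the only place where the density assumption enters.

\begin{lemma}\label{lem:key}
$\displaystyle \hg(\bY_1\mid S)\ge\sum_{t\in[n]}\E\log(1+|D(t)|)-O(n)$.
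\end{lemma}
\begin{proof}
\begin{align}
\hg(\bY_1\mid S)-h(\bZ_1)=I(\bX;\bY_1\mid S,\chg)
&=I(\bX;\bY_1,\chg\mid S)\label{k1}\\
&=I(\bX';\bX,\bY_1,\chg\mid S)\label{k2}\\
&\ge I(\bX';\chg\mid\bX,S)\label{k3}\\
&=I(\bX',\bX,S;\chg)\label{k4}\\
&\ge I(\bX,\bX';\bG_{12}\mid\bG_{11})\label{k5}\\
&\ge-n\log f_{\max}-\sum_{t\in[n]}h\big(G_{12}(t)\mid\bG_{11},\bX,\bX'\big).\label{k6}
\end{align}
Steps \eqref{k1} and \eqref{k4} hold because $\chg$ is independent of $(\bX,S)$. For \eqref{k2}, we replace $\bX$ by $\bX'$ using (P1), and then add $\bX$ using (P2). Steps \eqref{k3} and \eqref{k5} follow from the chain rule. Step \eqref{k6} uses \eqref{eq:unc} and subadditivity of entropy. The conditional densities in \eqref{k6} exist because the left side of \eqref{k1}, and hence \eqref{k5}, is finite.

Fix $t$, drop it from the notation, and choose $\sigma\in\{-1,1\}$ as a function of $D$ so that $\sigma D=|D|$. Multiplying \eqref{eq:collide} by $\sigma$ and adding $G_{12}$ gives
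\begin{align}
(1+|D|)\,G_{12}+\sigma G_{11}(A-A')=G_{12}+\sigma(Z_1'-Z_1).
\end{align}
Given $(\bG_{11},\bX,\bX')$, the left side is an affine function of $G_{12}$ with slope $1+|D|$. The right side has second moment at most $(\Delta+2)^2$. Therefore
\begin{align}
h(G_{12}\mid\bG_{11},\bX,\bX')+\E\log(1+|D|)\le h\big(G_{12}+\sigma(Z_1'-Z_1)\big)\le\tfrac12\log\big(2\pi e(\Delta+2)^2\big).
\end{align}
Substituting this into \eqref{k6} proves the lemma.
\end{proof}

The second lemma says that a copy close to the truth leaves little room for a secret.

\begin{lemma}\label{lem:secret}
$\displaystyle nR_2\le\sum_{t\in[n]}\E\log\big(1+\rho^{1-\beta}|D(t)|\big)+n\log\log\rho+O(n)$.
\end{lemma}
\begin{proof}
By \eqref{eq:fano} and \eqref{eq:T},
\begin{align}
I(W_2;U)\le\Ig(W_2;\bY_1)+\Hg(W_1\mid\bY_1)+\Hg(\bT\mid\bY_1)=O(n).\label{s0}
\end{align}
Let $\bN=\bY_2-\rho^{1-\beta}\bG_{22}\bB'=\rho^{1-\beta}\bG_{22}\bD+\bZ_2$. Then
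\begin{align}
nR_2&\le I(W_2;\bY_2\mid U)+O(n)\label{s1}\\
&\le h(\bY_2\mid U)-h(\bZ_2)+O(n)\label{s2}\\
&=h(\bY_2\mid U,\bB')+O(n)\label{s3}\\
&\le\sum_{t\in[n]}h(N(t))+O(n).\label{s4}
\end{align}
Step \eqref{s1} follows from \eqref{eq:fano} and \eqref{s0}. Step \eqref{s2} holds because $h(\bY_2\mid U,W_2)\ge h(\bY_2\mid U,W_2,\bB)=h(\bZ_2)$. Step \eqref{s3} uses (P2). For \eqref{s4}, we subtract from $\bY_2$ a function of $(U,\bB')$ and drop the conditioning.

Since $1+|N(t)|\le\Delta\big(1+\rho^{1-\beta}|D(t)|\big)\big(1+|Z_2(t)|\big)$, we have
\begin{align}
\E\log(1+|N(t)|)\le\E\log\big(1+\rho^{1-\beta}|D(t)|\big)+O(1)\le\log\rho+O(1),
\end{align}
where the last step uses \eqref{eq:range} and $m\le\beta$. Lemma \ref{lem:maxent}(c) with $\delta=1/\log\rho$ now gives $h(N(t))\le\E\log(1+\rho^{1-\beta}|D(t)|)+\log\log\rho+O(1)$. Substituting this into \eqref{s4} proves the lemma.
\end{proof}

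\subsection{The Outer Bound in All Regimes}

For User 1,
\begin{align}
nR_1&\le\Ig(W_1;\bY_1,\bT)+O(n)\label{r1}\\
&=\hg(\bY_1\mid\bT)-\hg(\bY_1\mid S)+O(n)\label{r2}\\
&\le n\alpha\log\rho-\sum_{t\in[n]}\E\log(1+|D(t)|)+O(n).\label{r3}
\end{align}
Step \eqref{r1} follows from \eqref{eq:fano}. Step \eqref{r2} holds because $\bT$ is a function of $\bX_2$, so that $\Ig(W_1;\bT)=0$. For \eqref{r3}, we bound the second entropy by Lemma \ref{lem:key}, and the first by applying Lemma \ref{lem:maxent}(a) to
\[
\bY_1-\rho^m\bG_{12}\bT=\bG_{11}\bA+\bG_{12}(\bB-\rho^m\bT)+\bZ_1,
\]
which has rms at most $2\Delta\rho^\alpha+1$.

Let $\tau$ be independent and uniform on $[n]$, and define $L$ by $\rho^L=\max\{1,|D(\tau)|\}$. Then $0\le L\le m$ by \eqref{eq:range}. Moreover,
\[
1+|D(\tau)|\ge\rho^L,\qquad 1+\rho^{1-\beta}|D(\tau)|\le2\rho^{(1-\beta+L)^+}.
\]
So \eqref{r3} and Lemma \ref{lem:secret} together say that
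\begin{align}
\frac{(R_1,R_2)}{\log\rho}\le\E\,p(L)+O\Big(\frac{\log\log\rho}{\log\rho}\Big)\cdot(1,1).\label{eq:final}
\end{align}
Both coordinates of $p$ are convex, so $p(L)\le(1-L/m)\,p(0)+(L/m)\,p(m)$, where we read $L/m$ as $0$ if $m=0$. Taking expectations shows that $\E\,p(L)\in\mathcal D^*$. Thus every point of $\mathcal C_P/\log\rho$ lies within $O(\log\log\rho/\log\rho)$ of the closed set $\mathcal D^*$. Letting $P\to\infty$ gives $\DIC\subseteq\mathcal D^*$, which completes the proof of Theorem \ref{thm:main}.\hfill$\square$

\section{Conclusion}\label{sec:concl}

Under finite precision CSIT, both secure rates on the $Z$-channel are bounded by one quantity, the logarithmic distance between the interfering codeword and a posterior copy of it. This distance plays the same role in the converse as the jamming level $\ell$ does in the achievable scheme. Bound \eqref{eq:final} says that, in the GDoF sense, no code does better than a mixture of Gaussian jamming levels.

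\appendix
\section{Proof of Theorem \ref{thm:BC}}\label{app:BC}

Section \ref{sec:conv} used separate encoding only in step \eqref{r2}, through $\Ig(W_1;\bT)=0$. In the ZBC we bound this term using the secrecy of $W_1$. The estimate $\hat\bT=\rho^{\beta-m-1}\bY_2/\bG_{22}$ of $\bT$ has error of rms at most $1+\Delta\rho^{\beta-m-1}$. With $\kappa=(\beta-m-1)^+$, \eqref{eq:fano} and Lemma \ref{lem:maxent}(b) give
\begin{align}
\Ig(W_1;\bT)\le\Ig(W_1;\bY_2)+\Hg(\bT\mid\bY_2)\le n\kappa\log\rho+O(n).
\end{align}
Hence \eqref{eq:final} holds with $(\kappa,0)$ added to its right side.

In Regimes 1, 2 and 4 we have $\kappa=0$, so $\DBC\subseteq\DIC$. The reverse inclusion holds because every ZIC code is a ZBC code.

In Regime 3 we have $\kappa=\beta-\alpha-1$, so $d_1\le\alpha+\kappa=\beta-1$ and $d_2=0$. To achieve $(\beta-1,0)$, send $\bX_1=0$ and $\bX_2=\rho^{-1}\bV$, where $\bV$ is a wiretap codeword for $W_1$. As in Section \ref{sec:ach}, Lemma \ref{lem:wt} applies, now with $N_r=\Delta^2\rho^{-2(\beta-1)}$ and $N_e=\Delta^{-2}$. It gives $R_1\ge(\beta-1)\log\rho-O(1)$.\hfill$\square$

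\end{document}
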